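\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Construction}[Theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\CCC}{\mathcal{C}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\BBh}{\widehat{\mathcal{B}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\AAA}{\mathbf{A}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\mm}{\mathfrak{m}}
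\newcommand{\HH}{\mathcal{HH}}
\newcommand{\HP}{\mathcal{HP}}
\newcommand{\SP}{\mathcal{S}t^{\mathrm{sp}}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\triv}{\mathrm{triv}}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{An equivariant Bogomolov-Tian-Todorov theorem for Calabi-Yau categories}
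\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By the work of Bogomolov, Tian and Todorov \cite{Bo}, \cite{Tian}, \cite{Tod}, the Kuranishi space of a compact Calabi-Yau manifold is smooth. In fact, its Kodaira-Spencer dg Lie algebra is quasi-isomorphic to an abelian one. For a stable $\infty$-category $\CCC$ over a field $k$ of characteristic zero, the corresponding dg Lie algebra is the shifted Hochschild cochain complex $\GG_{\CCC}=\HH^\bullet(\CCC/k)[1]$. Iwanari \cite{Iw} proved that $\GG_{\CCC}$ is quasi-isomorphic to an abelian dg Lie algebra when $\CCC$ is smooth, proper and Calabi-Yau.

That theorem describes the formal moduli space of $\CCC$, but it does not say how the symmetries of $\CCC$ act on it. The autoequivalence group is usually far from reductive, and an action of such a group on a smooth formal space need not be linearizable. For instance, the automorphism $x\mapsto x+x^2$ of the formal line has the obstructed fixed locus $x^2=0$. The aim of this note is to show that $\GG_{\CCC}$ is abelian compatibly with all symmetries and all infinitesimal deformations of $\CCC$ at once. In other words, the theorem holds over the whole formal completion of the moduli stack of categories at $\CCC$ (see Section~\ref{families} for the terminology).

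\begin{Theorem}\label{main}
Let $k$ be a field of characteristic zero, and let $\CCC$ be a smooth proper Calabi-Yau stable $\infty$-category over $k$. Let $\EEE$ be a family of smooth proper categories over a derived prestack $X$. Assume that the pullback of $\EEE$ to every reduced affine scheme is \'etale locally equivalent to the constant family with fiber $\CCC$. Then $\GG_{\EEE/X}=\HH^\bullet(\EEE/X)[1]$ is equivalent, as a Lie algebra in $\QCoh(X)$, to an abelian Lie algebra. The equivalences can be chosen naturally in $(X,\EEE)$.
\end{Theorem}

The case $X=\Spec k$ is the theorem of \cite{Iw}. The assumption on $\EEE$ cannot be dropped: the conclusion fails for a non-isotrivial family of abelian surfaces over a projective curve (Remark~\ref{sharp}).

Let $\Def_{\CCC}$ be the Maurer-Cartan deformation functor of $\GG_{\CCC}$ on local Artin $k$-algebras $(R,\mm_R)$ with residue field $k$. Taking for $X$ a classifying stack, we obtain the following.

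\begin{Corollary}\label{maincor}
Let $\CCC$ be as in Theorem~\ref{main}.
\begin{enumerate}
\item Let $G$ be any discrete group, any group scheme locally of finite type, or more generally any group object in derived prestacks, and let $G$ act on $\CCC$. Then $\GG_{\CCC}$ is $G$-equivariantly abelian. The dg Lie algebra $\GG_{\CCC}^{hG}$ of the equivariant deformation problem is abelian, so that this problem is unobstructed.
\item There is an isomorphism $\Def_{\CCC}(R)\cong HH^2(\CCC/k)\otimes\mm_R$, natural in $R$, which commutes with every autoequivalence of $\CCC$. In particular, the fixed locus of any set of autoequivalences is formally smooth, and an autoequivalence which is trivial on $HH^2(\CCC/k)$ is trivial on $\Def_{\CCC}$.
\end{enumerate}
\end{Corollary}

Let us recall the earlier work. The statement for a single category was announced by Katzarkov, Kontsevich and Pantev \cite[4.4.1]{KKP}. It was proved in \cite{Iw} by a method modeled on Iacono-Manetti \cite{IaMa}, using the degeneration theorem of Kaledin \cite{Ka}, \cite{Ma}. Tu \cite{Tu} treated $\mathbb{Z}/2$-graded cyclic algebras under a degeneration hypothesis; we consider only $\mathbb{Z}$-graded categories. Brav and Rozenblyum \cite{BR} constructed a framed $\mathbf{E}_2$-structure on the Hochschild cochains of a Calabi-Yau category in great generality. Over an affine scheme one has Mathew's relative degeneration theorem \cite[Theorem 1.3]{Ma}, and for a reductive group one can average, as in \cite{Rim}. Neither tool applies to the stacks in Theorem~\ref{main}. For a Calabi-Yau manifold, flat coordinates on the moduli space come from a filtration opposite to the Hodge filtration \cite{Bar}, \cite[4.3.2]{KKP}, and complex conjugation supplies an invariant one. We follow this idea. No complex conjugation is known for an abstract category, so the main task is to construct a coherently invariant opposite filtration by other means.

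Section~\ref{pre} fixes the notation and states the results we quote. Section~\ref{pair} adapts the argument of \cite{Iw} to a general base and reduces the theorem to two linear statements. Section~\ref{tensor} trivializes the circle action on Hochschild homology compatibly with $k$-linear functors and tensor products. This does not yet account for algebraic or infinitesimal families of autoequivalences. To reach them, we approximate the classifying stack of the autoequivalence group by simple projective varieties in Section~\ref{aut}. Section~\ref{proof} constructs the opposite filtration over these varieties and completes the proof.

\section{Preliminaries}\label{pre}

\subsection{Conventions}
The field $k$ has characteristic zero. We use $\infty$-categories as in \cite{HA}. All functors are derived, and degrees are homological unless written as superscripts.

Let $\TT$ be the circle group, so that $k^{h\TT}=k[u]$ with $u$ of degree $-2$. Let $M$ be an object with a $\TT$-action in a $k$-linear presentable stable $\infty$-category. We put $M^{t\TT}=M^{h\TT}[u^{-1}]$ and use the standard identifications
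\begin{equation}\label{standard}
M^{h\TT}/uM^{h\TT}\simeq M,\qquad M^{t\TT}/uM^{h\TT}\simeq M_{h\TT}.
\end{equation}
We write $M^{\triv}$ for the underlying object of $M$ with the trivial action. A section of $M^{h\TT}\to M$ is the same as an equivariant map $M^{\triv}\to M$ lifting the identity. We say that the action is \emph{trivial} if such a section exists.

A Lie algebra is \emph{abelian} if it is equivalent to an object with the trivial Lie algebra structure.

\subsection{Families of linear categories}\label{families}
For a connective commutative dg algebra $R$, let $\SP_R$ be the symmetric monoidal $\infty$-category of smooth proper idempotent-complete $R$-linear stable $\infty$-categories and exact $R$-linear functors. Every object of $\SP_R$ is dualizable. We use the following results of To\"en \cite{To1}, \cite{To2}.
\begin{itemize}
\item The functor $R\mapsto \SP_R$ commutes with filtered colimits of discrete rings and satisfies \'etale descent.
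\item Let $\EEE$ be a family of smooth proper categories over a smooth projective variety $S$. Then $\EEE$ has a global compact generator, and its category of global sections $\EEE(S)$ is smooth and proper over $k$.
\end{itemize}
In the latter situation $U\mapsto\HH_\bullet(\EEE(U)/k)$ satisfies Zariski descent, by the localization theorem.

A \emph{test algebra} is a connective commutative dg $k$-algebra $R$ such that $\pi_0R$ is finitely generated and $\pi_*R$ is a finite $\pi_0R$-module. We put $R_{\red}=(\pi_0R)_{\red}$. A \emph{derived prestack} $X$ is a functor from test algebras to spaces. We define $\QCoh(X)$, $\Perf(X)$ and families of smooth proper categories over $X$ by taking limits over all $\Spec R\to X$.

For $\CCC\in\SP_k$, let $\BB_{\CCC}$ be the \'etale stack, on ordinary schemes of finite type, of families which are \'etale locally constant with fiber $\CCC$. It is the classifying stack of the group stack of autoequivalences of $\CCC$. Let $\BBh_{\CCC}(R)$ be the space of those $\EEE\in\SP_R$ for which $\EEE\otimes_RR_{\red}$ lies in $\BB_{\CCC}(R_{\red})$. The assumption of Theorem~\ref{main} says that $\EEE$ is pulled back along a map $X\to\BBh_{\CCC}$.

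For an \'etale sheaf of spaces $W$ on schemes of finite type, put $W_{\dR}(R)=W(R_{\red})$. The functor $W\mapsto W_{\dR}$ preserves limits and colimits of \'etale sheaves. For a smooth scheme $W$, the category $\QCoh(W_{\dR})$ is that of left $D$-modules, and $\Gamma(W_{\dR},\OO)$ is de Rham cohomology \cite{GR1}.

Let $C_*(W)$ denote de Rham homology, extended from schemes to sheaves by colimits. It is connective, $\mathbb{A}^1$-invariant, and satisfies the K\"unneth formula. For $U=\Spec R$ and $V\in\Perf(R)$ we have
\begin{equation}\label{derham}
\Gamma(U\times W_{\dR},V)\simeq\Hom_k(C_*(W),V).
\end{equation}
We call $W$ \emph{acyclic} if $C_*(W)\to k$ is an equivalence.

\subsection{Hochschild homology and Hochschild cohomology}\label{hoch}
For a $k$-linear category $\DDD$ we write $F(\DDD)=\HH_\bullet(\DDD/k)$ for the Hochschild chain complex with its $\TT$-action, and $F_0(\DDD)$ for the underlying complex. We put $\HP(\DDD)=F(\DDD)^{t\TT}$. For a scheme or a ring, these symbols refer to its category of perfect complexes. An object $E\in\DDD$ has a Chern character $\ch(E)\in HH_0(\DDD/k)$ and a trace map $\tr:\Ext^i(E,E)\to HH_{-i}(\DDD/k)$.

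Let $\EEE$ be a family of smooth proper categories over $X$, and put
\[
\AAA=\QCoh(X),\qquad Z=\HH^\bullet(\EEE/X),\qquad H=\HH_\bullet(\EEE/X).
\]
Both $Z$ and $H$ are perfect. The object $Z$ is an $\mathbf{E}_2$-algebra, that is, an associative algebra in $\Alg_1(\AAA)$. Its cyclic bar construction $B^{\mathrm{cyc}}(Z)$ is an object of $\Alg_1(\AAA)$ with a $\TT$-action. The tautological action of $Z$ on $\EEE$ induces an equivariant algebra map
\[
B^{\mathrm{cyc}}(Z)\longrightarrow\End(H),
\]
see \cite{ID} and \cite[Section 2]{BR}. These structures are defined over each test algebra and commute with base change, so they are defined in $\AAA$. The composite $I:Z\to B^{\mathrm{cyc}}(Z)\to\End(H)$ is the \emph{contraction}.

The enveloping algebra functor $U_1:\Lie(\AAA)\to\Alg_1(\AAA)$ is symmetric monoidal for the Cartesian structure on the source. Let $\res$ be its right adjoint. Then $\res(Z)$ is a group object of $\Lie(\AAA)$, and $\GG_{\EEE/X}$ is its classifying object $B\res(Z)$. Its underlying object is $Z[1]$. See \cite[Chapter 6]{GR2} and \cite[Section 2.2]{Iw}.

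\subsection{Calabi-Yau categories and degeneration}
We call $\CCC\in\SP_k$ \emph{Calabi-Yau} of dimension $d$ if its Serre bimodule is the diagonal bimodule $\Delta$ shifted by $d$. The corresponding class in $HH_d(\CCC/k)$ lifts to negative cyclic homology by Kaledin's theorem. So these are the categories considered in \cite{Iw}. By \cite[Remark 5.4, Proposition 5.6]{Iw}, contraction with this class is an equivalence
\begin{equation}\label{duality}
\HH^\bullet(\CCC/k)[d]\simeq\HH_\bullet(\CCC/k).
\end{equation}

We will use the following two theorems. The first is from a recent preprint.

\begin{Theorem}[Brav-Gao-Wang {\cite[Theorem 1.1, Lemma 2.6, Corollary 2.7]{BGW}}]\label{bgw}
Let $\CCC\in\SP_k$ be Calabi-Yau. Then $HH^i(\CCC/k)=0$ for $i<0$, and $HH^0(\CCC/k)$ is a finite \'etale $k$-algebra. Moreover, the trace $\Ext^i(\Delta,\Delta)\to HH_{-i}(\CCC^{op}\otimes\CCC/k)$ is injective for all $i$.
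\end{Theorem}

\begin{Theorem}[Mathew {\cite[Section 1, Formality criterion]{Ma}}]\label{mathew}
Let $R$ be a finitely generated subring of a field $K$ of characteristic zero. Let $M$ be a dualizable $\THH(R)$-module in cyclotomic spectra. Then the $\TT$-action on the complex of $K$-vector spaces $M\otimes_{\THH(R)}K$ is trivial.
\end{Theorem}

We also need a form of Goodwillie's theorem \cite{Go}. We include the proof because our dg algebras need not be connective.

\begin{Lemma}\label{nil}
Let $R$ be a test algebra and let $\EEE\in\SP_R$. Then $\HP(\EEE)\to\HP(\EEE\otimes_RR_{\red})$ is an equivalence.
\end{Lemma}

\begin{proof}
The map $R\to R_{\red}$ is a finite composite of maps modeled by surjections $R\to R/N$ of connective commutative dg algebras with $N^2=0$. It suffices to treat one of these. Write $\EEE=\Perf(A)$ with $A$ cofibrant over $R$. The $N$-adic filtrations on $R$ and $A$ induce equivariant filtrations on Hochschild complexes, and
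\[
\mathrm{Fil}^nF(A)\simeq F(A)\otimes_{F(R)}\mathrm{Fil}^nF(R).
\]
The complex $\mathrm{Fil}^nF(R)$ is $(n-1)$-connective, and $F(A)$ is a dualizable $F(R)$-module. So the connectivity of $\mathrm{Fil}^nF(A)$ tends to infinity. Hence $(\mathrm{Fil}^1F(A))^{t\TT}=\lim_n(\mathrm{Fil}^1/\mathrm{Fil}^n)^{t\TT}$.

The $n$-th graded piece is the weight $n$ part of $F(\mathrm{gr}\,A)$. The Euler derivation acts on it by $n$, and acts by zero on its Tate construction by the Cartan homotopy formula \cite{Go}, \cite{Ge}. Thus this Tate construction vanishes for $n\geq1$.
\end{proof}

\section{Hochschild pair over a base}\label{pair}

The main result of this section is Proposition~\ref{reduction}. We keep the notation of Section~\ref{hoch} and write $\GG=\GG_{\EEE/X}$. The next lemma is the construction of \cite[Section 3.2, Proposition 4.3]{Iw}, in a form that applies to $\AAA$.

\begin{Lemma}\label{loop}
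There exist a Lie algebra $\LL$ in $\AAA$ with a $\TT$-action and an equivariant Lie algebra map $a:\LL\to\End(H)$ such that:
\begin{enumerate}
\item the underlying object of $\LL$ is the induced object $Z\otimes\TT_+$, and the restriction of $a$ to $Z$ is $I$;
\item $\LL^{h\TT}\simeq\GG$ as Lie algebras.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\LL$ be the cyclic bar construction of the group object $\res(Z)$. The counit $U_1\res(Z)\to Z$ is a map of $\mathbf{E}_2$-algebras. It gives equivariant algebra maps
\[
U_1(\LL)\simeq B^{\mathrm{cyc}}(U_1\res(Z))\to B^{\mathrm{cyc}}(Z)\to\End(H).
\]
Let $a$ be the adjoint of the composite. On $0$-simplices it is $I$. The forgetful functor $\Lie(\AAA)\to\AAA$ preserves limits and geometric realizations. So the underlying object of $\LL$ is the cyclic bar construction of $Z$ under addition, which is $Z\otimes\TT_+$. This proves (1).

Omitting the zeroth coordinate defines a map $\LL\to B\res(Z)=\GG$. It is adjoint to an equivariant map $\LL\to\GG^{S^1}$ to the cotensor. On underlying objects this is the duality equivalence $Z\otimes\TT_+\simeq(Z[1])^{S^1}$. Taking fixed points gives (2).
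\end{proof}

In \cite{Iw} the next step is an argument on cohomology, which is not available in $\AAA$. We replace it by a functorial one.

\begin{Proposition}\label{reduction}
Suppose that
\begin{enumerate}
\item[(a)] the $\TT$-action on $H\in\AAA$ is trivial, and
\item[(b)] the map $I:Z\to\End(H)$ has a left inverse in $\AAA$.
\end{enumerate}
Then $\GG$ is abelian.
\end{Proposition}

\begin{proof}
Let $J$ be the fiber of $k[u]\to k[u^{\pm1}]$. It is a nonunital commutative $k[u]$-algebra. Its homology is one-dimensional in degrees $1,3,5,\dots$ and zero otherwise. Over $k$ it has a dg model concentrated in degrees $\geq1$, in which all products lie in degrees $\geq2$. So the truncation $q:J\to k[1]$ is a map of nonunital commutative $k$-algebras, where $k[1]$ has the zero product.

For an object $M$ with a $\TT$-action put $D(M)=M^{h\TT}\otimes_{k[u]}J$. The functor $D$ takes Lie algebras with a $\TT$-action to Lie algebras. By \eqref{standard} we have $D(M)\simeq M_{h\TT}[1]$. The canonical map $j_M:M[1]\to D(M)$ is induced by the $k[u]$-linear map $k[1]\to J$ which picks out $u^{-1}$. We normalize $q$ to be a left inverse of the latter map.

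Since $\LL$ is induced, $\LL^{t\TT}=0$. So $J\to k[u]$ gives an equivalence of Lie algebras $D(\LL)\simeq\LL^{h\TT}\simeq\GG$. For the same reason, $j_{\LL}$ restricts to an equivalence $j:Z[1]\to D(\LL)$.

By (a), the action on the Lie algebra $\End(H)$ is trivial. The resulting map $\End(H)\otimes k[u]\to\End(H)^{h\TT}$ is an equivalence modulo $u$. Since $J$ is $u$-power torsion, we get $D(\End(H))\simeq\End(H)\otimes_kJ$. Consider the Lie algebra map
\[
\chi:\GG\simeq D(\LL)\xrightarrow{D(a)}\End(H)\otimes_kJ\xrightarrow{1\otimes q}\End(H)\otimes_kk[1].
\]
Its target is the trivial Lie algebra on $\End(H)[1]$, because $k[1]$ has the zero product. By naturality of $j_M$ we have $\chi\circ j\simeq I[1]$.

A left inverse $r$ of $I$ defines a map of trivial Lie algebras $r[1]:\End(H)[1]\to Z[1]$. The Lie algebra map $r[1]\circ\chi$ is left inverse to the equivalence $j$. Hence it is an equivalence.
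\end{proof}

\section{Circle actions and tensor products}\label{tensor}

In this section we prove the following auxiliary statement.

\begin{Proposition}\label{monoidal}
There is an equivalence $\tau:F_0^{\triv}\simeq F$ of symmetric monoidal functors $\SP_k\to\Fun(B\TT,\Mod_k)$.
\end{Proposition}

The proof follows the principle that a filtered fiber functor splits \cite{Saa}, and uses the Hopf algebra of a realization functor \cite{Ay}, \cite{IT}. For complex varieties, compare \cite{CH}.

For a commutative ring $R$, let $\PP_R=\Fun((\SP_R)^{op},\Mod_R)$ with the Day convolution. The functor $\HH_\bullet(-/R)$ extends uniquely to an $R$-linear colimit-preserving symmetric monoidal functor $F_R:\PP_R\to\Fun(B\TT,\Mod_R)$. This extension commutes with base change in $R$. We write $F$ for $F_k$, and $F_0$ for its underlying functor to $\Mod_k$.

\begin{Lemma}\label{linear}
For every $M\in\PP_k$, the map $\pi_*F(M)^{h\TT}\to\pi_*F(M)$ is surjective.
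\end{Lemma}

\begin{proof}
We first show that the action on $F(M)$ is trivial when $M$ is compact.

Suppose that $M=k\otimes M'$, where $M'$ is a compact presheaf of spectra on $\SP_k$. Then $M'$ descends to a compact presheaf on $\SP_R$ for a finitely generated subring $R\subset k$. The colimit-preserving extension of $\THH$ takes this presheaf to a dualizable $\THH(R)$-module in cyclotomic spectra. So Theorem~\ref{mathew} applies.

Suppose next that $k$ is a number field and $M$ is any compact object. Since $k$ is a factor of $k\otimes_{\mathbb{Q}}k$, the object $M$ is a retract of $k\otimes M''$, where $M''$ is its underlying presheaf of spectra. Write $M''$ as a filtered colimit of compact objects $M'$. By compactness, $M$ is a retract of some $k\otimes M'$. So the action on $F(M)$ is trivial.

For general $k$, a compact $M$ descends to a compact $M_R\in\PP_R$, where $R\subset k$ is a finitely generated $\mathbb{Q}$-algebra. After localizing $R$, we may assume that $\pi_*F_R(M_R)$ is free. Suppose that the homotopy fixed point spectral sequence of $F_R(M_R)$ has a first nonzero differential. It is given by a matrix over $R$. Its reduction at a maximal ideal with residue field $K$ is the corresponding differential for $F_K(M_K)$. This vanishes because $K$ is a number field. As $R$ is reduced and Jacobson, the matrix is zero, a contradiction. So the spectral sequence degenerates, and the action on $F(M)=F_R(M_R)\otimes_Rk$ is trivial.

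Finally, an arbitrary $M$ is a filtered colimit of compact objects, and $(-)^{h\TT}/u^n$ preserves colimits. Hence the transition maps in the tower $\pi_*(F(M)^{h\TT}/u^n)$ are surjective. Passing to the limit proves the lemma.
\end{proof}

The next lemma is a form of Cartier's smoothness theorem.

\begin{Lemma}\label{cartier}
Let $\Pi$ be a graded-commutative bialgebra over $k$ with augmentation ideal $\mm$, and put $V=\mm/\mm^2$. Any graded section $V\to\mm$ induces an isomorphism $\Tor^{\Sym V}(k,k)\cong\Tor^{\Pi}(k,k)$.
\end{Lemma}

\begin{proof}
The assertion says that the algebra $\Tor^\Pi(k,k)$ is freely generated by $\Tor_1=V$. This property passes to filtered colimits, and $\Pi$ is the union of its finitely generated graded subbialgebras. So we may assume that $\Pi$ is finitely generated.

The map $\Sym V\to\mathrm{gr}_{\mm}\Pi$ is a surjection of bialgebras. An element of lowest polynomial degree in its kernel is primitive. In characteristic zero the primitive elements of $\Sym V$ lie in $V$, so the kernel is zero. Thus $\Sym V\to\Pi$ induces an isomorphism on completions at the augmentation ideals. Both rings are Noetherian, so it induces an isomorphism on $\Tor(k,k)$.
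\end{proof}

\begin{proof}[Proof of Proposition~\ref{monoidal}]
Let $\rho$ be the right adjoint of $F_0:\PP_k\to\Mod_k$. Then $A=\rho(k)$ is a commutative algebra. The category $\PP_k$ is generated by compact dualizable objects, and $F_0$ takes them to perfect complexes. So $\rho$ preserves colimits and satisfies the projection formula. It is conservative because $F_0$ preserves the unit.

By \cite[Proposition 5.29]{MNN}, these three properties imply that $F_0$ induces a symmetric monoidal equivalence $\Mod_A(\PP_k)\simeq\Mod_k$. By $k$-linearity its inverse is $V\mapsto V\otimes A$. This gives a symmetric monoidal natural equivalence of $A$-modules $M\otimes A\simeq F_0(M)\otimes A$. Applying $F$, we get
\[
F(M)\otimes O\simeq F_0(M)^{\triv}\otimes O,\qquad O=F(A).
\]
It is therefore enough to construct an equivariant algebra map $O\to k$.

The comonad $F_0\rho\simeq F_0(A)\otimes-$ is lax symmetric monoidal. So $\Pi=\pi_*O$ is a graded-commutative bialgebra, whose counit comes from a nonequivariant algebra map $\varepsilon:O\to k$. Choose $V\to\mm$ as in Lemma~\ref{cartier}. By Lemma~\ref{linear} it lifts to an equivariant map $V^{\triv}\to O$, and hence to an equivariant algebra map $(\Sym V)^{\triv}\to O$.

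By Lemma~\ref{cartier} and the Tor spectral sequence, $k\otimes_{\Sym V}k\to k\otimes_Ok$ is an equivalence. Taking cotangent complexes at the augmentation, we obtain $L_{O/\Sym V}\otimes_{O,\varepsilon}k=0$.

Put $O'=O\otimes_{\Sym V}k$. This is an algebra with a $\TT$-action. The map $\varepsilon$ extends to a nonequivariant algebra map $\varepsilon':O'\to k$, and $L_{O'/k}\otimes_{O',\varepsilon'}k=0$. The homotopy groups $\pi_i(\Map(O',k),\varepsilon')$ for $i\geq1$ are groups of derivations at $\varepsilon'$, so they vanish. Thus the component of $\varepsilon'$ is contractible. The connected group $\TT$ preserves this component, and so has a homotopy fixed point in it. This gives an equivariant map $O\to O'\to k$.
\end{proof}

\section{Around the autoequivalence group}\label{aut}

In this section $k$ is algebraically closed and $\CCC$ is Calabi-Yau with $HH^0(\CCC/k)=k$. We write $\BB=\BB_{\CCC}$. Proposition~\ref{monoidal} applies to families of categories over smooth projective varieties, through their global sections. Our goal is to approximate $\BB$ by such varieties (Proposition~\ref{approx}).

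\subsection{The structure of the classifying stack}
The next lemma uses the fact that the cyclotomic Frobenius multiplies weights by $p$. The same fact underlies the trace vanishing theorem of \cite{BGW}.

\begin{Lemma}\label{constant}
Let $\DDD\in\SP_k$ and let $E$ be an object of $\DDD[t]=\DDD\otimes\Perf(k[t])$. Then $\ch(E)$ lies in $HH_0(\DDD/k)\subset HH_0(\DDD[t]/k)$.
\end{Lemma}

\begin{proof}
We have $\THH(\mathbb{S}[t])=\bigoplus_{n\geq0}X_n$, where $X_0=\mathbb{S}$ and $X_n=\Sigma^\infty_+(\TT/C_n)$ for $n\geq1$. The Frobenius $X_n\to X_{pn}^{tC_p}$ is induced by the homeomorphism $\TT/C_n\cong\TT/C_{pn}$, on whose target $C_p$ acts trivially \cite[Section IV.3]{NS}. We call $n$ the weight.

Descend $\DDD$ and $E$ to a subring $R\subset k$ which is smooth over $\mathbb{Z}$ and over which $HH_*(\DDD_R/R)$ is free. The complexes $\HH_\bullet(\DDD_R/R)\otimes X_n$ are uniformly bounded, so their direct sum commutes with $(-)^{h\TT}$. Hence there is an $n_0$ such that the negative cyclic Chern character of $E_R$ vanishes in all weights greater than $n_0$.

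Let $\kappa$ be the residue field at a closed point of $\Spec R$. Assume that its characteristic $p$ is greater than $n_0$, and that $HH_i(\DDD_R/R)=0$ for $|i|>p$. Put $M=\THH(\DDD_\kappa)$. The category $\DDD_\kappa$ lifts to $W_2(\kappa)$, so its Hodge-de Rham spectral sequence degenerates \cite[Theorem 1.2]{Ma}. By \cite[Propositions 2.15 and 3.4]{Ma}, the Frobenius $\varphi:M\to M^{tC_p}$ is then injective on homotopy groups. The underlying spectrum of $X_n$ is $\mathbb{S}\oplus\mathbb{S}[1]$ for $n\geq1$. So
\[
\varphi:M\otimes X_n\longrightarrow(M\otimes X_{pn})^{tC_p}\simeq M^{tC_p}\otimes X_{pn}
\]
is also injective on homotopy groups.

The object $E_\kappa$ defines a map of cyclotomic spectra $\mathbb{S}\to M\otimes\THH(\mathbb{S}[t])$. Let $z_n\in\pi_0(M\otimes X_n)$ and $w_n\in\pi_0(M\otimes X_n)^{t\TT}$ be the weight $n$ components of the images of $1$. Then $\varphi(z_n)$ is the image of $w_{pn}$ in $\pi_0(M\otimes X_{pn})^{tC_p}$. By \cite[Proposition 2.13]{Ma} and its proof, this group is killed by $p$, and
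\[
(M\otimes X_{pn})^{t\TT}/p\simeq(\HH_\bullet(\DDD_\kappa/\kappa)\otimes X_{pn})^{t\TT}.
\]
For $n\geq1$ we have $pn>n_0$, so $w_{pn}$ vanishes in the right-hand side and is divisible by $p$. Therefore $\varphi(z_n)=0$, and $z_n=0$.

Thus the components of $\ch(E_R)$ of positive weight vanish at a dense set of closed points. They lie in free modules over the reduced ring $R$, so they are zero.
\end{proof}

Let $G$ be the group stack of autoequivalences of $\CCC$, so that $\BB=BG$. By \cite[Corollary 3.24]{TV}, the sheaf $\overline{G}=\pi_0G$ is a group scheme locally of finite type. By Theorem~\ref{bgw}, the automorphism space of the identity of $\CCC\otimes R$ is $R^\times$ for every ordinary algebra $R$. So $G\to\overline{G}$ is a $\Gm$-gerbe. Tensoring with categories of twisted sheaves makes $\BB\to B\overline{G}$ a principal $B^2\Gm$-bundle.

Let $T$ be the maximal connected affine subgroup of $\overline{G}$, and put $Q=\overline{G}/T$. By Chevalley's theorem, the identity component of $Q$ is an abelian variety. Let $\BB_0$ be the fiber of $\BB\to BQ$. Then $Q$ acts on $\BB_0$, and $\BB=\BB_0/Q$.

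\begin{Lemma}\label{torus}
The group $T$ is a torus, and $\BB_0\simeq BT\times B^2\Gm$ as principal $B^2\Gm$-bundles over $BT$.
\end{Lemma}

\begin{proof}
If $T$ is not a torus, it contains $\mathbb{G}_a$. Every $\Gm$-gerbe on $\mathbb{A}^1$ is trivial. So, with $\DDD=\CCC^{op}\otimes\CCC$, we obtain $E\in\DDD[t]$ whose restriction to $k[t]/t^2$ is a nontrivial deformation of $\Delta$.

Let $k[\eta]=k\otimes_{k[t]}k$, where $\eta$ has degree $1$. The defining square is a loop in the space of algebra maps $k[t]\to k[\eta]$. Applied to $E$, this loop gives an automorphism $1+\eta\xi$ of $\Delta\otimes k[\eta]$, with $\xi\in\Ext^1(\Delta,\Delta)$. Since $k[t]/t^2=k\times_{k[\eta]}k$, the class $\xi$ determines the first order deformation. Hence $\xi\neq0$.

The Chern character is a natural map from the space of objects to $\Omega^\infty F_0$. So the class of this automorphism in $HH_1(\DDD\otimes k[\eta]/k)$ is obtained by applying the same loop to $\ch(E)$. By Lemma~\ref{constant}, it is zero.

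On the other hand, $1+\eta\xi$ is the image of $1+s$ under the dg algebra map $k[s]/s^2\to\End(\Delta)\otimes k[\eta]$ which sends $s$ to $\eta\xi$. The class of $1+s$ is $(1+s)^{-1}ds=ds=B(s)$, where $B$ is the Connes operator. So the class of $1+\eta\xi$ is $\pm B(\tr(\xi)\otimes\eta)$. Its K\"unneth component in $HH_{-1}(\DDD/k)\otimes HH_2(k[\eta]/k)$ is $\pm\tr(\xi)\otimes d\eta$. This is nonzero by Theorem~\ref{bgw}, a contradiction.

For the second assertion it suffices to show that $H^3(BT,\Gm)=0$. Consider the spectral sequence $H^q(T^p,\Gm)\Rightarrow H^{p+q}(BT,\Gm)$. Units on a torus are constants times characters, so the row $q=0$ has cohomology only for $p\leq1$. The row $q=1$ vanishes, and the rows $q\geq2$ are torsion. Hence $H^3(BT,\Gm)$ is torsion. Its $n$-torsion is a quotient of $H^3(BT,\mu_n)=0$.
\end{proof}

\subsection{Approximation by projective varieties}
What follows is a functorial version of the approximation of $B\Gm$ by projective spaces (cf.\ \cite{Tot}).

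\begin{Definition}
Let $\VV$ be the full subcategory of $k$-schemes obtained from an abelian variety by finitely many steps $S\rightsquigarrow\mathbb{P}_S(L_1\oplus L_2)$, where $L_1$ and $L_2$ are line bundles. It contains the point and is closed under products.
\end{Definition}

\begin{Proposition}\label{approx}
There is a small diagram of maps $y:S\to\BB$ with $S\in\VV$ which has the following properties.
\begin{enumerate}
\item Each $y$ lifts to $\BB_0$.
\item Let $Y$ be the colimit of the varieties $S$ in \'etale sheaves. Then $\Phi=Y\times_{\BB}\Spec k$ is acyclic.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $r$ be the restriction from \'etale sheaves to presheaves on $\VV$, and let $l$ be its left adjoint. Thus $lrW=\colim_{S\to W}S$. Both functors preserve finite products. The objects of $\VV$ are connected and the components of $Q$ belong to $\VV$, so $lrQ\simeq Q$.

We take the diagram indexed by the elements of the quotient presheaf $r\BB_0/rQ$. It satisfies (1), and $Y=(lr\BB_0)/Q$. Hence $\Phi$ is the fiber of $lr\BB_0\to\BB_0$. By Lemma~\ref{torus} we have $\Phi\simeq\Phi_1^{\dim T}\times\Phi_2$, where $\Phi_i$ is the fiber of $lrB^i\Gm\to B^i\Gm$. We show that $\Phi_1$ and $\Phi_2$ are acyclic.

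We have $\Phi_1=\colim L^\times$. Here the colimit is over pairs of $S\in\VV$ and a line bundle $L$ on $S$, and $L^\times$ is the complement of the zero section. Given two pairs $(S_1,L_1)$ and $(S_2,L_2)$, let $P\in\VV$ be the bundle of lines in $L_1\boxplus L_2$ over $S_1\times S_2$. Consider the map
\[
h:L_1^\times\times L_2^\times\times\mathbb{A}^1\longrightarrow\OO_P(-1)^\times,\qquad(v,w,t)\mapsto((1-t)v,tw).
\]
It is natural in both pairs, so it induces $h:\Phi_1\times\Phi_1\times\mathbb{A}^1\to\Phi_1$. There are natural maps of pairs
\[
(S_i,L_i)\longleftarrow(S_1\times S_2,\mathrm{pr}_i^*L_i)\longrightarrow(P,\OO_P(-1)),\qquad i=1,2.
\]
They identify the restrictions of $h$ to $t=0$ and $t=1$ with the two projections. Fix a point in the second factor. Then $h$ is an $\mathbb{A}^1$-homotopy from the identity of $\Phi_1$ to a constant map. So $\Phi_1$ is acyclic.

Next let $\Br$ be the presheaf $S\mapsto H^2(S,\Gm)$. There is a cofiber sequence $B(rB\Gm)\to rB^2\Gm\to\Br$ of presheaves of connective spectra. Applying $l$ and taking fibers over $B^2\Gm$, we obtain a cofiber sequence
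\[
B\Phi_1\longrightarrow\Phi_2\longrightarrow l\Br .
\]
Thus $l\Br$ is the quotient of $\Phi_2$ by the acyclic group $B\Phi_1$, and $C_*(\Phi_2)\simeq C_*(l\Br)$.

The presheaf $\Br$ is the filtered union of its torsion subgroups $\Br[n]$. Put $W=l(\Br[n])$. Every element of $\Br[n]$ restricts to zero at a point, so $\pi_0C_*(W)=k$. Suppose that $m>0$ is minimal with $\pi_mC_*(W)\neq0$. By the K\"unneth formula, multiplication by $n$ on the group $W$ induces multiplication by $n$ on $\pi_mC_*(W)$. But this self-map of $W$ is constant, a contradiction. So $W$ is acyclic, and hence so is $\Phi_2$.
\end{proof}

For $y:S\to\BB$, let $\EEE_y\in\SP_k$ be the category of global sections of the corresponding family. It is a $\Perf(S)$-module. Let $\EEE_s$ denote the fiber at $s\in S(k)$.

\begin{Lemma}\label{unipotent}
Suppose that $S$ is smooth and projective and that $y:S\to\BB$ lifts to $\BB_0$. Then $F_0(\EEE_y)$ is a perfect $F_0(S)$-module, and $F_0(\EEE_y)\otimes_{F_0(S)}k\to F_0(\EEE_s)$ is an equivalence for all $s\in S(k)$.
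\end{Lemma}

\begin{proof}
Let $\RR_S$ be the sheaf of algebras $U\mapsto F_0(U)$. Its homology sheaves are the $\Omega^p_S$. A family $\EEE$ over $S$ defines an $\RR_S$-module $\NN(\EEE):U\mapsto F_0(\EEE(U))$. This construction commutes with pullback and with tensor products over $S$, and
\[
\NN(\EEE)\otimes_{\RR_S}\OO_S\simeq\HH_\bullet(\EEE/S).
\]
Call $\EEE$ \emph{unipotent} if $\NN(\EEE)$ lies in the thick subcategory generated by $\RR_S$. Unipotent families satisfy the conclusion of the lemma. They are stable under pullback and tensor products.

A line bundle on $S$ is a difference of two very ample ones. So every map $S\to BT$ factors through a product $P$ of projective spaces. By Lemma~\ref{torus}, it remains to prove unipotence in two cases.

The first case is the family of twisted sheaves attached to a class in $H^2(S,\Gm)$. The class is represented by an Azumaya algebra $\mathcal{A}$ \cite{dJ}. In characteristic zero, $\OO_S\to\mathcal{A}$ induces an equivalence on Hochschild homology \cite{CW}; \'etale locally, the induced map is multiplication by the degree of $\mathcal{A}$. So $\NN\simeq\RR_S$.

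The second case is a family $\EEE$ over $P$ pulled back from $BT$. The action of $T$ on $\CCC$ induces a map
\[
HH_*(\CCC/k)\longrightarrow HH_*(\CCC/k)\otimes\Omega^*(T)
\]
which commutes with the Connes operators. By Kaledin's theorem, these are $0$ on the source and $\pm1\otimes d$ on the target. So the matrix coefficients of the representation of $T$ on $HH_*(\CCC/k)$ are constant, and the representation is trivial. Since $\Gamma(P,\OO)=k$, it follows that $\HH_\bullet(\EEE/P)$ is a finite sum of shifts of $\OO_P$.

We now show that an $\RR_P$-module $\NN$ lies in the thick subcategory generated by $\RR_P$ whenever $\overline{\NN}=\NN\otimes_{\RR_P}\OO_P$ is such a sum. We use induction on the number of summands. The Postnikov filtration of $\RR_P$ gives a finite filtration of $\NN$ with graded pieces $\overline{\NN}\otimes\Omega^p_P[p]$. So $\NN=0$ if $\overline{\NN}=0$.

Otherwise let $\OO_P[m]$ be a summand with $m$ minimal. Each $\Gamma(P,\Omega_P^p[p])$ is concentrated in degree zero, so all the graded pieces have $m$-connective global sections. Hence the inclusion $\OO_P[m]\to\overline{\NN}$ lifts to a map $\RR_P[m]\to\NN$. The induction hypothesis applies to its cofiber.
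\end{proof}

\section{Proof}\label{proof}

\subsection{The opposite filtration}
We keep the assumptions of Section~\ref{aut}, and write $Z$ and $H$ for the Hochschild complexes of the universal family over $\BBh=\BBh_{\CCC}$. Reduction defines a map $\BBh\to\BB_{\dR}$. With the notation of Proposition~\ref{approx}, put
\[
\widehat{Y}=Y_{\dR}\times_{\BB_{\dR}}\BBh\simeq\colim_{y:S\to\BB}\ S_{\dR}\times_{\BB_{\dR}}\BBh.
\]

\begin{Lemma}\label{faithful}
The pullback functor $\Perf(\BBh)\to\Perf(\widehat{Y})$ is fully faithful.
\end{Lemma}

\begin{proof}
The stack $\BBh$ is the colimit of those $U=\Spec R\to\BBh$ whose family becomes constant over $R_{\red}$. For such $U$ we have $U\times_{\BBh}\widehat{Y}\simeq U\times\Phi_{\dR}$. Since $\Phi$ is acyclic, \eqref{derham} shows that $\Perf(U)\to\Perf(U\times\Phi_{\dR})$ is fully faithful. Now pass to the limit over $U$.
\end{proof}

Fix $\tau$ as in Proposition~\ref{monoidal}. It gives a transformation $F_0\to F^{h\TT}\to\HP$ of lax symmetric monoidal functors on $\SP_k$. For $S\in\VV$ and a point $\Spec R_{\red}\to S$ of $S_{\dR}$, Lemma~\ref{nil} gives algebra maps
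\begin{equation}\label{ringmap}
F_0(S)\to\HP(S)\to\HP(R_{\red})\xleftarrow{\ \sim\ }\HP(R)\to R^{t\TT}=R[u^{\pm1}].
\end{equation}
Taking the limit over $R$, we obtain $F_0(S)\to\Gamma(S_{\dR},\OO[u^{\pm1}])$, naturally in $S$.

\begin{Lemma}\label{lift}
This natural transformation of commutative algebras on $\VV^{op}$ lifts uniquely to a natural transformation $F_0(S)\to\Gamma(S_{\dR},\OO[u^{-1}])$.
\end{Lemma}

\begin{proof}
A space of natural transformations is a limit of mapping spaces. So it suffices to show that, for $S,S'\in\VV$ and $A=F_0(S)$, the map
\begin{equation}\label{maps}
\Map(A,\Gamma(S'_{\dR},\OO[u^{-1}]))\longrightarrow\Map(A,\Gamma(S'_{\dR},\OO[u^{\pm1}]))
\end{equation}
between spaces of commutative algebra maps is an equivalence.

Test algebras are bounded, so $\OO[u^{\pm1}]=\OO[u^{-1}]\oplus\prod_{j\geq1}u^j\OO$. The global sections of the second summand are $\prod_{j\geq1}\Gamma(S'_{\dR},\OO)[-2j]$, which lies in degrees $\leq-2$. Hence \eqref{maps} is an equivalence for $A=\Sym(k[i])$ with $i\geq-1$. The class of algebras for which it is an equivalence is closed under colimits.

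By the Hochschild-Kostant-Rosenberg theorem, $\pi_*F_0(S)$ is the Hodge cohomology ring, with $H^q(S,\Omega^p)$ in degree $p-q$. If $S$ is an abelian variety, $F_0(S)$ is therefore free on generators of degrees $1$ and $-1$. If $P=\mathbb{P}_S(L_1\oplus L_2)$, the projective bundle formula gives
\[
F_0(P)\simeq(F_0(S)\otimes k[x])\otimes_{k[z]}k.
\]
Here $x$ and $z$ have degree zero, and $z$ maps to a monic quadratic polynomial in $x$. The lemma follows by induction on the number of steps defining $S$.
\end{proof}

\begin{Construction}\label{opposite}
Let $y:S\to\BB$ belong to our diagram. An $R$-point of $S_{\dR}\times_{\BB_{\dR}}\BBh$ consists of $\EEE\in\SP_R$, a map $\Spec R_{\red}\to S$, and an equivalence of $\EEE\otimes_RR_{\red}$ with the pullback of $y$. Put $H_R=\HH_\bullet(\EEE/R)$. We have maps of modules
\[
F_0(\EEE_y)\to\HP(\EEE_y)\to\HP(\EEE\otimes_RR_{\red})\xleftarrow{\ \sim\ }\HP(\EEE)\to H_R^{t\TT}
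\]
lying over the algebra maps \eqref{ringmap}. By Lemma~\ref{lift} they induce
\[
\omega:\mathbb{L}_R:=F_0(\EEE_y)\otimes_{F_0(S)}R[u^{-1}]\longrightarrow H_R^{t\TT}.
\]
This map is natural in $y$ and in the $R$-point.
\end{Construction}

\begin{Lemma}\label{opposed}
The composite $\overline{\omega}:\mathbb{L}_R\to H_R^{t\TT}\to H_R^{t\TT}/uH_R^{h\TT}\simeq(H_R)_{h\TT}$ is an equivalence.
\end{Lemma}

\begin{proof}
The source and the target commute with base change in $R$. Both are almost perfect $R$-modules: the target because $H_R$ is perfect, and the source by Lemma~\ref{unipotent}, since $u^{-1}$ has degree $2$. By Nakayama's lemma we may assume that $R=k$, with underlying point $s\in S(k)$.

The lift in Lemma~\ref{lift} is natural for the morphism $s:\Spec k\to S$ of $\VV$. So Lemma~\ref{unipotent} identifies $\overline{\omega}$ with the map $F_0(\EEE_s)[u^{-1}]\to F(\EEE_s)_{h\TT}$ induced by $\tau$. This is an equivalence because $\tau$ is an equivariant equivalence.
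\end{proof}

\begin{Proposition}\label{conditions}
Conditions \textup{(a)} and \textup{(b)} of Proposition~\ref{reduction} hold for the universal family over $\BBh$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{faithful} it suffices to verify both conditions over $\widehat{Y}$.

(a) By \eqref{standard} we have
\[
H_R^{h\TT}\simeq H_R^{t\TT}\times_{(H_R)_{h\TT}}H_R.
\]
The map $\omega\circ\overline{\omega}^{-1}$ is a natural $R$-linear section of $H_R^{t\TT}\to(H_R)_{h\TT}$. It pulls back to a natural $R$-linear section of $H_R^{h\TT}\to H_R$. By adjunction we obtain an equivariant map $H^{\triv}\to H$ over $\widehat{Y}$ lifting the identity.

(b) Setting $u^{-1}=0$ in Lemma~\ref{lift} gives $F_0(S)\to\Gamma(S_{\dR},\OO)$. Put
\[
\mathbb{H}_y=F_0(\EEE_y)\otimes_{F_0(S)}\OO_{S_{\dR}}.
\]
By Lemma~\ref{unipotent}, this is a perfect complex on $S_{\dR}$ with fibers $F_0(\EEE_s)\simeq\HH_\bullet(\CCC/k)$. The transition maps between the $\mathbb{H}_y$ are equivalences on fibers, so they define $\mathbb{H}\in\Perf(Y_{\dR})$. Over $\widehat{Y}$ consider the map of perfect complexes
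\[
H\longrightarrow H_{h\TT}\xrightarrow{\ \overline{\omega}^{-1}}\mathbb{L}\longrightarrow\mathbb{L}/u^{-1}\mathbb{L}=\mathbb{H}.
\]
By the description of $\overline{\omega}$ in the preceding proof, it is an equivalence at every $k$-point. Hence it is an equivalence.

The homology sheaves of $\mathbb{H}_y$ are coherent sheaves with a connection, hence vector bundles. So truncations of $\mathbb{H}_y$ commute with pullback along morphisms of $\VV$. By Theorem~\ref{bgw} and \eqref{duality}, $HH_i(\CCC/k)$ vanishes for $i>d$, and for $i=d$ it is the line spanned by the Calabi-Yau class. Thus the $d$-connective cover of $\mathbb{H}$ is $\lambda[d]$ for a line bundle $\lambda$ on $Y_{\dR}$.

Pulling back to $\widehat{Y}$, we get a map $\lambda[d]\to H$. Evaluation on it gives
\[
Z\xrightarrow{\ I\ }\End(H)\longrightarrow H\otimes\lambda^{-1}[-d].
\]
By \eqref{duality} this composite is an equivalence at every $k$-point, and hence an equivalence. So $I$ has a left inverse.
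\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
It suffices to treat the universal family over $\BBh_{\CCC}$. The general case and the naturality then follow by pullback. By Proposition~\ref{reduction}, we must find an equivariant lift $H^{\triv}\to H$ of the identity and a left inverse of $I$.

Suppose first that $k$ is algebraically closed. By Theorem~\ref{bgw}, $\CCC$ is a finite product of Calabi-Yau categories $\CCC_i$ with $HH^0(\CCC_i/k)=k$. Product decompositions of a family correspond to idempotents in $HH^0$. These lift uniquely along square-zero extensions of the base, because the connecting homomorphism is a derivation and so kills idempotents. Hence
\[
\pi:\prod_i\BBh_{\CCC_i}\longrightarrow\BBh_{\CCC}
\]
is a finite \'etale covering. Over its source, $Z$ and $H$ decompose as direct sums indexed by $i$. So the two required maps exist there by Proposition~\ref{conditions}. The normalized trace is a retraction of $\OO\to\pi_*\OO$. Pushing the two maps forward and composing with the unit and this retraction, we obtain the required maps over $\BBh_{\CCC}$.

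For general $k$, apply the preceding case to the families $\EEE\otimes_k\overline{k}$. We obtain natural maps $H^{\triv}\otimes\overline{k}\to H\otimes\overline{k}$ and $\End(H)\otimes\overline{k}\to Z\otimes\overline{k}$. Composing them with the inclusion $k\to\overline{k}$ and a $k$-linear retraction $\overline{k}\to k$ gives the required maps over $k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor}]
An action of $G$ on $\CCC$ is a family over the prestack $BG$ with fiber $\CCC$ at the base point. Every $R$-point of $BG$ is equivalent to the base point, so Theorem~\ref{main} applies. The lax symmetric monoidal functor $\Gamma(BG,-)$ takes trivial Lie algebras to trivial Lie algebras. This proves (1).

For (2), take for $G$ the constant prestack given by the space of all autoequivalences of $\CCC$. By (1), the dg Lie algebra $\GG_{\CCC}$ with its $G$-action is equivalent to the trivial Lie algebra on the complex $\HH^\bullet(\CCC/k)[1]$ with its linear $G$-action. The deformation functor of the trivial Lie algebra on a complex $V$ is $R\mapsto H^1(V)\otimes\mm_R$, naturally in $V$. The assertions follow.
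\end{proof}

\begin{Remark}\label{sharp}
Theorem~\ref{main} does not extend to arbitrary families of Calabi-Yau categories. Let $\pi:A\to X$ be a non-isotrivial abelian scheme of relative dimension $g$ over a smooth projective curve, such as the universal abelian surface over a compact Shimura curve. The Hodge bundle $\lambda=\pi_*\Omega^g_{A/X}$ has positive degree.

For $\EEE=\Perf(A)$, the usual model of $\GG_{\EEE/X}$ is the derived direct image of the sheaf of relative polydifferential operators. Local lifts to $A$ of a vector field on $X$ act on this sheaf by Lie derivatives. So the Atiyah class of $\GG_{\EEE/X}$ is the bracket with the Kodaira-Spencer class. If $\GG_{\EEE/X}$ were abelian, each of its cohomology sheaves would carry a connection and would have degree zero. But the top one is $R^g\pi_*\Lambda^gT_{A/X}$, which has degree $-2\deg\lambda<0$.
\end{Remark}

\end{document}
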